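\documentclass[oneside,reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\la{\lambda}
\newcommand\Om{\Omega}
\newcommand\ph{\varphi}
\newcommand\R{\mathbb R}
\newcommand\Y{\mathbf Y}
\newcommand\bb{\mathbf b}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\begin{document}
\title[Global convergence to two-locus clines]{Global convergence to two-locus clines: how much recombination is needed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the reaction-diffusion system for two recombining diallelic loci under additive, spatially varying selection in a bounded habitat. Let $\la$ and $\rho$ be the rates of selection and recombination relative to diffusion. Su, Lam, and B\"urger proved that, for fixed noncritical $\la$, one equilibrium attracts all polymorphic initial data if $\rho$ is large. We include the critical value and determine when this equilibrium is a two-locus cline. If the selection coefficients change sign nondegenerately, we prove global convergence for all $\la>0$ and $\rho\ge K\min\{\la,\la^{2/3}\}$, and we show that the exponent $2/3$ is optimal. In particular, their conjecture on weak migration holds generically. Without nondegeneracy it is false. We also prove their conjectures on strong migration and on bistability.
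\end{abstract}
\maketitle

\section{Introduction}
When different alleles are favored in different parts of a habitat, selection and dispersal may balance and produce a cline, a stationary allele frequency that varies in space. For one diallelic locus without dominance, the theory begun by Haldane \cite{Hal} is complete on bounded domains. A single equilibrium attracts all nontrivial solutions, and it is a cline precisely when the ratio $\la$ of selection to diffusion exceeds a threshold \cite{Fle,Hen,LN02}.

With two loci, dispersal creates linkage disequilibrium, and the comparison principle is lost. Slatkin \cite{Sl75} and Barton \cite{Bar} explored the consequences numerically and by approximation, and B\"urger \cite{Bu17} treated a step environment on the line. For finitely many demes, global convergence has been proved under weak migration or strong recombination \cite{Bu09,AB}, whereas bistability can occur under one-way migration \cite{BA}.

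The closest earlier work, and to our knowledge the strongest for the diffusion model, is that of Su, Lam, and B\"urger \cite{SLB}. Let $\la_A$ and $\la_B$ be the two one-locus thresholds and $\rho$ the ratio of recombination to diffusion. Their Theorem 7.1 provides a globally attracting equilibrium if $\la\ne\max\{\la_A,\la_B\}$ and $\rho\ge\rho_0(\la)$. It gives no control of $\rho_0(\la)$ near the excluded value or as $\la\to\infty$, and so it does not reach weak migration. In \cite[Section 8]{SLB} they conjecture that a globally stable two-locus cline exists under weak migration, that the threshold for fixation under strong migration is independent of recombination, and that a cline and a boundary equilibrium can be stable at the same time.

Our main purpose is to find a condition for global convergence that is valid for all $\la$. If the selection coefficients change sign nondegenerately, we show that
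\begin{equation}\label{main}
\rho\ge K\min\{\la,\la^{2/3}\}
\end{equation}
suffices, where $K$ depends only on the environment. Neither can the exponent $2/3$ be lowered, nor can nondegeneracy be omitted.

Sections 2 and 3 contain the model and some tools. In Section 4 we treat bounded $\la$, with no exceptional value and no additional hypothesis, and we locate the threshold for a two-locus cline. The proof compares two arbitrary solutions directly. In Section 5 we treat large $\la$ and obtain \eqref{main}. Section 6 settles the conjecture on strong migration. In Section 7 we construct the examples that establish optimality and bistability. We end with the questions that remain open.

\section{Model}
We use the model of \cite{SLB}. The habitat $\Om\subset\R^n$ is a bounded connected open set with $C^2$ boundary and outer normal $\nu$. The gametes $A_1B_1$, $A_1B_2$, $A_2B_1$, $A_2B_2$ have frequencies $p_1,\dots,p_4$ and fitnesses $(s_1,\dots,s_4)=(\alpha+\beta,\alpha,\beta,0)$, where $\alpha,\beta$ are functions of $x$. Let $d,s,r>0$ be the rates of diffusion, selection, and recombination, and put $\la=s/d$, $\rho=r/d$. After a change of time scale,
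\begin{equation}\label{gam}
\partial_tp_i=\Delta p_i+\la p_i\Bigl(s_i-\sum_js_jp_j\Bigr)-\eta_i\rho D,\qquad D=p_1p_4-p_2p_3,
\end{equation}
where $\eta=(1,-1,-1,1)$. \emph{All equations on $\Om$ carry homogeneous Neumann conditions.} With
\[
p=p_1+p_2,\quad q=p_1+p_3,\quad w_A=p(1-p),\quad w_B=q(1-q),
\]
we have $D=p_1-pq$ and $|D|\le\min\{w_A,w_B\}$, and \eqref{gam} becomes
\begin{equation}\label{sys}
\begin{aligned}
p_t&=\Delta p+\la\alpha w_A+\la\beta D,\\
q_t&=\Delta q+\la\beta w_B+\la\alpha D,\\
D_t&=\Delta D+2\nabla p\cdot\nabla q+\la[\alpha(1-2p)+\beta(1-2q)]D-\rho D.
\end{aligned}
\end{equation}
Relabeling the alleles at a locus changes the sign of $\alpha$ or of $\beta$.

Let $\Y$ be the set of continuous $(p,q,D)$ on $\bar\Om$ for which all $p_i\ge0$. Let $\Y_0$ be the subset on which $p$ or $q$ is identically $0$ or identically $1$. The system generates a semiflow on $\Y$ that is compact for $t>0$, and solutions starting outside $\Y_0$ have all $p_i>0$ for $t>0$ \cite[Sections 2.2 and 7.2]{SLB}. Unless we say otherwise, solutions start outside $\Y_0$. An equilibrium is \emph{internal} if it is not in $\Y_0$. It is \emph{globally attracting} if every solution starting in $\Y\setminus\Y_0$ converges to it uniformly. If such an equilibrium exists, every linearly stable equilibrium coincides with it.

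As in \cite{SLB}, we always assume

\smallskip\noindent{\bf (A)} $\alpha,\beta\in C^\gamma(\bar\Om)$ for some $\gamma\in(0,1)$, and both change sign.

\smallskip\noindent For large $\la$ we need the following nondegeneracy condition.

\smallskip\noindent{\bf (B)} $\alpha$ and $\beta$ are Lipschitz, and there is $c_0>0$ with the following property. If $h\in\{\alpha,\beta\}$, $0<\ell\le c_0$, and $|h(x)|\le c_0\ell$, then $h$ takes a value $\ge c_0\ell$ and a value $\le-c_0\ell$ in $\bar\Om\cap B_\ell(x)$.

\smallskip\noindent Condition (B) holds if each $h\in\{\alpha,\beta\}$ is $C^1$ and $0$ is a regular value of $h$ and of $h|_{\partial\Om}$. Thus it is generic in $C^1$. It places no restriction on the relative position of the two zero sets.

\section{Preliminaries}
We write $\|\cdot\|$ for the supremum norm in $x$, and $\bar h$ for the spatial average of $h$. Standard parabolic estimates and maximum principles \cite{Lie,Lun} are used freely.

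\subsection{One-locus theory}
Let $h\in C^\gamma(\bar\Om)$ change sign, and consider $\theta_t=\Delta\theta+\la h\theta(1-\theta)$ with $0\le\theta\le1$. If $\bar h<0$, let $\la_h$ be the unique positive number for which $\Delta\ph+\la_hh\ph=0$ has a positive solution $\ph$. Put $\la_h=0$ if $\bar h=0$, and $\la_h=\la_{-h}$ if $\bar h>0$. The following is proved in \cite[Section 10.1]{Hen} and \cite[Theorem 2.1]{LN02}; see also \cite[Section 3]{SLB}. One equilibrium $\theta_h$ attracts all solutions other than $0$ and $1$. If $\la\le\la_h$, then $\theta_h\equiv0$ for $\bar h<0$ and $\theta_h\equiv1$ for $\bar h>0$. If $\la>\la_h$, then $0<\theta_h<1$. For $\la\neq\la_h$, $\theta_h$ is linearly stable. We set $\la_A=\la_\alpha$ and $\la_B=\la_\beta$.

Let $\sigma(h)$ be the largest eigenvalue of $\Delta+h$. The function $\la\mapsto\sigma(\la h)$ is convex and vanishes at $0$, where its first derivative is $\bar h$ and its second derivative is positive. Hence, for $0<\la\le M$ and some $c>0$,
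\begin{equation}\label{eig}
\sigma(\la h)\ge c\la^2\quad\text{if }\bar h\ge0,\qquad
\sigma(\la h)\ge c(\la-\la_h)\quad\text{if }\bar h<0,\ \la\ge\la_h.
\end{equation}
If $\bar h<0$, we also have
\begin{equation}\label{bif}
\|\theta_h\|\le C(\la-\la_h)\quad\text{for }\la\ge\la_h.
\end{equation}
Indeed, $\theta_h\to0$ and $\theta_h/\|\theta_h\|\to\ph/\|\ph\|$ as $\la\downarrow\la_h$, while $(\la-\la_h)\int h\theta_h\ph=\la\int h\theta_h^2\ph$ and $\la_h\int h\ph^3=2\int\ph|\nabla\ph|^2>0$.

\subsection{Linear estimates}
The Neumann heat kernel of $\Om$ lies between two positive constants for $1\le t\le2$, and for some $\omega>0$,
\begin{equation}\label{heat}
\|\nabla e^{t\Delta}g\|\le Ct^{-1/2}e^{-\omega t}\|g\|\qquad(t>0).
\end{equation}
In the next two lemmas, $C$ and $c$ depend only on $\Om$, $C_1$, and $M$. The first lemma refines \cite[Lemma 7.4]{SLB}.

\begin{lemma}\label{harnack}
Let $0<\la\le M$, $V>0$, and $|V_t-\Delta V|\le C_1\la V$. Then
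\[
\max V(\cdot,t')\le Ce^{C_1\la|t-t'|}\min V(\cdot,t)\qquad(t,t'\ge1).
\]
If $|f|\le C_1V$ and $|f_t-\Delta f|\le C_1\la V$, then $|\nabla f|\le C\la V$ for $t\ge T_0$, where $T_0$ does not depend on $V$ or $f$.
\end{lemma}

\begin{proof}
Comparison with $e^{\pm C_1\la}e^{\Delta}V(\cdot,t-1)$ shows that $\max V\le C\min V$ at each time $t\ge1$. The logarithmic derivative of $\int V$ is at most $C_1\la$ in modulus. This gives the first claim. If $C_1\la\le\omega/2$, Duhamel's formula on $[1,t]$ and \eqref{heat} yield $\|\nabla f(t)\|\le C(e^{-\omega t/2}+\la)\min V(\cdot,t)$ for $t\ge2$. Otherwise, the same formula on $[t-1,t]$ yields $|\nabla f|\le CV\le C'\la V$.
\end{proof}

\begin{lemma}\label{drift}
Let $U_0(t,t')$ be the evolution operator of $u_t=\Delta u+\bb\cdot\nabla u$, where $\bb$ is continuous and $|\bb|\le C_1$. Then
\begin{align}
U_0(t,t')g&\ge c\Bigl(\int_\Om\sqrt g\Bigr)^2&&\text{if }g\ge0,\ 1\le t-t'\le2,\label{low}\\
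\|\nabla U_0(t,t')g\|&\le C(t-t')^{-1/2}e^{-c(t-t')}\|g\|&&\text{if }t>t'.\label{gradU}
\end{align}
\end{lemma}

\begin{proof}
If $u>0$ is a solution, then $v=\sqrt u$ satisfies $v_t-\Delta v=|\nabla v|^2/v+\bb\cdot\nabla v\ge-C_1^2v/4$. This proves \eqref{low}. For $0\le g\le1$, apply \eqref{low} to $g$ and $1-g$, and note that $\sqrt g+\sqrt{1-g}\ge1$. It follows, as in Doeblin's argument, that the oscillation shrinks by a fixed factor in unit time. For $t-t'\le1$, \eqref{gradU} follows from \eqref{heat} and the singular Gronwall inequality. The decay of the oscillation extends it to all $t>t'$.
\end{proof}

\subsection{A differential inequality}
The next lemma partly replaces the comparison principle, whatever the value of $\rho$. Its weights are modeled on the reproductive values of the two genetic backgrounds, a device familiar from the study of barriers to gene flow \cite{BB}. For constants $a_0,b_0>0$, put
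\[
V_A=\frac{\rho p+\la b_0p_1}{\rho+\la b_0},\qquad V_B=\frac{\rho q+\la a_0p_1}{\rho+\la a_0},\qquad G=\sqrt{V_AV_B}.
\]

\begin{lemma}\label{repro}
We have $\frac12(2-p-q)\le1-G\le2-p-q$ and
\begin{equation}\label{VA}
(\partial_t-\Delta)V_A=\la\alpha(1-p)V_A+\la\,\frac{\la b_0\beta p_1(1-q)+\rho(\beta-b_0)D}{\rho+\la b_0}.
\end{equation}
At points where $\min\{\alpha-|\beta-b_0|,\,\beta-|\alpha-a_0|\}\ge2m\ge0$,
\begin{equation}\label{G}
G_t-\Delta G\ge\la mG(1-G).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $p+q-1\le p_1\le G\le\sqrt{pq}$. Equation \eqref{VA} follows from \eqref{sys} and
\[
(\partial_t-\Delta)p_1=\la p_1[\alpha(1-p)+\beta(1-q)]-\rho D.
\]
Since $\beta\ge0$ and $|D|\le p(1-p)$ at the points considered, the right side of \eqref{VA} is at least $2\la m(1-p)V_A$. Likewise, $(\partial_t-\Delta)V_B\ge2\la m(1-q)V_B$. The geometric mean is concave, so $G_t-\Delta G\ge\la m(2-p-q)G$.
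\end{proof}

\section{Strong recombination}
Here $\la$ is bounded and only (A) is assumed.

\begin{theorem}\label{strong}
For every $M>0$ there is $K>0$ such that \eqref{sys} has a globally attracting equilibrium whenever $0<\la\le M$ and $\rho\ge K\la$. If this equilibrium is internal, it is asymptotically stable.
\end{theorem}

To identify the equilibrium, we relabel loci and alleles so that $\la_A\ge\la_B$, $\bar\alpha\le0$, and $\bar\beta\le0$. If $\la_A>\la_B$, let $\ph>0$ solve $\Delta\ph+\la_A\alpha\ph=0$ with $\int\ph^2=1$. Then $\int\alpha\ph^2>0$, and we define
\[
\Gamma=\int_\Om\beta\ph\,\nabla\ph\cdot\nabla\theta_\beta\,dx,\qquad\text{with $\theta_\beta$ taken at }\la=\la_A.
\]

\begin{theorem}\label{threshold}
Let $M>\la_A$. For every sufficiently large $\rho$ there is $\la_c(\rho)$ such that the globally attracting equilibrium is $(0,\theta_\beta,0)$ if $0<\la\le\la_c(\rho)$, and is internal if $\la_c(\rho)<\la\le M$.

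\noindent{\rm(a)} If $\la_A=\la_B$, then $\la_c(\rho)=\la_A$.

\noindent{\rm(b)} If $\la_A>\la_B$, then
\[
\la_c(\rho)=\la_A-\frac{2\la_A\Gamma}{\rho\int\alpha\ph^2}+o(1/\rho)\qquad\text{as }\rho\to\infty.
\]
\end{theorem}

\begin{remark}
Thus, at the value $\la=\la_A>\la_B$ left open in \cite{SLB}, a two-locus cline exists for large $\rho$ if $\Gamma>0$, and none exists if $\Gamma<0$. It was expected in \cite[Section 8]{SLB} that one exists whenever $\alpha$ and $\beta$ have the same sign. This is not so.

Take $\Om=(0,\pi)$ and $\alpha=\cos x/(2+\cos x)$, so that $\la_A=1$ and $\ph$ is a multiple of $2+\cos x$. Let $g$ be smooth, with $g(0)=g(\pi)=0$ and with $g'$ of the same sign as $\cos x$. Put $\theta=\frac12-\epsilon\int_0^xg$ and $\beta=-\theta''/(\theta(1-\theta))$. For small $\epsilon>0$, $\beta$ has the sign of $\alpha$, and $\theta_\beta=\theta$ at $\la=1$, whence $\la_B<1$. Up to a positive constant factor,
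\[
\Gamma=-\epsilon^2\int_0^\pi g^2(2\cos x+\cos2x)\,dx+O(\epsilon^3).
\]
This is negative if $g$ is $L^2$-close to the indicator of $(0,\pi/2)$ and $\epsilon$ is small.
\end{remark}

\subsection{A priori estimates}
In this section, $C$ and $c$ depend only on $\Om,\alpha,\beta,M$, and we assume $\rho\ge K\la$ with $K$ large. Put
\[
P=\ln\frac p{1-p},\qquad Q=\ln\frac q{1-q},\qquad Z=\frac D{w_Aw_B}.
\]
A direct calculation from \eqref{sys} gives
\begin{align}
P_t&=\Delta P+(1-2p)|\nabla P|^2+\la\alpha+\la\beta w_BZ,\label{P}\\
Z_t&=\Delta Z+2\bb\cdot\nabla Z+2\nabla P\cdot\nabla Q-(\rho+e)Z,\label{Z}
\end{align}
and the analogue of \eqref{P} for $Q$. Here $\bb=(1-2p)\nabla P+(1-2q)\nabla Q$ and
\begin{align*}
e={}&\la[\beta(1-2p)w_B+\alpha(1-2q)w_A]Z+2w_A|\nabla P|^2+2w_B|\nabla Q|^2\\
&-2(1-2p)(1-2q)\nabla P\cdot\nabla Q.
\end{align*}

\begin{lemma}\label{apriori}
For every solution there is $T$ such that, for $t\ge T$, the oscillations of $P$ and $Q$ over $\Om\times[t,t+2]$ are at most $C$, and
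\begin{gather}
|\nabla P|+|\nabla Q|\le C\la,\qquad|Z|\le C\la^2/\rho,\qquad|\nabla Z|\le C\la^2,\label{up}\\
\int_t^{t+1}\!\!\int_\Om|\nabla P|\ge c\la,\qquad\int_t^{t+1}\!\!\int_\Om|\nabla Q|\ge c\la.\label{down}
\end{gather}
The same $T$ serves for all initial data near a given internal equilibrium.
\end{lemma}

\begin{proof}
Lemma \ref{harnack}, with $V=f$ equal to each of $p,1-p,q,1-q$, bounds the oscillations and the gradients of $P$ and $Q$ for $t\ge T_0$. Since $|w_AZ|,|w_BZ|\le1$, we then have $|e|\le C\la\le\rho/2$. The maximum principle in \eqref{Z} gives
\[
\|Z(t)\|\le C\la^2/\rho+e^{-\rho(t-T_0)/2}\|Z(T_0)\|;
\]
compare \cite[Lemma 7.6]{SLB}. So eventually $Z_t-\Delta Z+\rho Z=2\bb\cdot\nabla Z+O(\la^2)$, with $|\bb|\le C\la$. In Duhamel's formula for $\nabla Z$, the kernel $Ct^{-1/2}e^{-(\omega+\rho)t}$ has integral $C(\omega+\rho)^{-1/2}$. As $\la(\omega+\rho)^{-1/2}\le(M/K)^{1/2}$, the drift term is absorbed for large $K$, and $|\nabla Z|\le C\la^2$ eventually. The waiting times depend on the solution only through a bound for $\|Z(T_0)\|$.

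Because $\alpha$ is not constant, there is a smooth vector field $X$, compactly supported in $\Om$, with $\int\alpha\operatorname{div}X=1$. Multiply \eqref{P} by $\operatorname{div}X$ and by a fixed time cutoff of integral one, translated to $(t,t+1)$. After integration by parts, each term containing $P$ is bounded by $C\iint|\nabla P|$. Hence $\la(1-CM/K)\le C\iint|\nabla P|$. The same argument applies to $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{strong}}
Take two solutions, the second marked by tildes, and let Lemma \ref{apriori} hold for both from time $T$ on. Put $\xi=P-\tilde P$, $\upsilon=Q-\tilde Q$, $\zeta=Z-\tilde Z$, and
\[
N_A=\|\nabla\xi\|+\la^2\|p-\tilde p\|,\qquad N_B=\|\nabla\upsilon\|+\la^2\|q-\tilde q\|,\qquad N=N_A+N_B.
\]
We shall show that $N$ is integrable in time. This requires no rate of convergence, so critical values of $\la$ cause no difficulty.

\smallskip\noindent\emph{Step 1: one locus with forcing.}
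Write $p-\tilde p=m\xi$, where $m=\int_0^1\Sigma'(\tilde P+\tau\xi)\,d\tau$ and $\Sigma(y)=1/(1+e^{-y})$. Since $|(\ln\Sigma')'|\le1$, any two values of $m$ on $\Om\times[t,t+2]$ have ratio at most $C$. From \eqref{P},
\[
\xi_t=\Delta\xi+(1-2\tilde p)\nabla(P+\tilde P)\cdot\nabla\xi-k\xi+f_A,
\]
where $k=2m|\nabla P|^2$ and $f_A=\la\beta(w_BZ-\tilde w_B\tilde Z)$. Let $U$ be the evolution operator of the homogeneous equation, and $U_0$ the one obtained by also deleting $k\xi$. Put $\kappa(t)=\la^2\|m(t)\|$, so that $0\le k\le C\kappa\le C$.

The function $u=U(\cdot,t)1$ is at least $c$ on $[t,t+2]$. By \eqref{low} and \eqref{down},
\[
1-u(t+2)=\int_t^{t+2}U_0(t+2,t')(ku)(t')\,dt'\ge c\int_t^{t+1}\Bigl(\int_\Om\sqrt k\Bigr)^2dt'\ge c\kappa(t).
\]
As $U$ is positive, iteration gives $\|U(t,t')\|\le C\exp(-c\int_{t'}^t\kappa)$. Therefore
\[
\int_{t'}^\infty\kappa(t)\|U(t,t')\|\,dt\le C.
\]
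By Duhamel's formula and Fubini's theorem, $\int_T^{T'}\kappa\|\xi\|\le C\|\xi(T)\|+C\int_T^{T'}\|f_A\|$ for every $T'>T$. Next use Duhamel's formula for $U_0$, with source $f_A-k\xi$, and \eqref{gradU}. This gives the same bound for $\int_T^{T'}\|\nabla\xi\|$. Together with the maximum principle, we obtain
\begin{equation}\label{step1}
\|\xi(T')\|+\int_T^{T'}N_A\,dt\le C\|\xi(T)\|+C\int_T^{T'}\|f_A\|\,dt.
\end{equation}
The analogous estimate holds for $\upsilon$, with $f_B=\la\alpha(w_AZ-\tilde w_A\tilde Z)$.

\smallskip\noindent\emph{Step 2: closing the estimate.}
By \eqref{up},
\begin{equation}\label{forcing}
\|f_A\|+\|f_B\|\le C\la\|\zeta\|+CN/K.
\end{equation}
Subtracting the two copies of \eqref{Z} gives $\zeta_t=\Delta\zeta+2\bb\cdot\nabla\zeta-(\rho+e)\zeta+g$, where
\[
g=2(\bb-\tilde\bb)\cdot\nabla\tilde Z+2(\nabla P\cdot\nabla Q-\nabla\tilde P\cdot\nabla\tilde Q)-(e-\tilde e)\tilde Z.
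\]
Here $|\bb-\tilde\bb|\le CN/\la$, $|e-\tilde e|\le C\la|\zeta|+CN$, and $|\tilde Z|\le C\la$. Thus $|g|\le C\la N+C\la|\zeta|$. For large $K$, the maximum principle yields
\begin{equation}\label{step2}
\|\zeta(T')\|+\rho\int_T^{T'}\|\zeta\|\,dt\le C\|\zeta(T)\|+C\la\int_T^{T'}N\,dt.
\end{equation}
Insert \eqref{forcing} and \eqref{step2} into \eqref{step1} and its analogue. The integral of $N$ appears on the right with coefficient $C/K$ and can be absorbed. Hence
\begin{equation}\label{key}
\sup_{t\ge T}\|(\xi,\upsilon,\zeta)\|+\int_T^\infty\|(p-\tilde p,q-\tilde q,\zeta)\|\,dt\le C_{\la,\rho}\|(\xi,\upsilon,\zeta)(T)\|.
\end{equation}

\smallskip\noindent\emph{Step 3: convergence.}
Solutions of \eqref{gam} are $C^1$ in $t>0$ with values in $C(\bar\Om)$. Apply \eqref{key} to a solution and its time shift by $h$, divide by $h$, and let $h\downarrow0$. Fatou's lemma gives $\int_T^\infty\|(p_t,q_t,Z_t)\|\,dt<\infty$. So every solution converges uniformly, necessarily to an equilibrium. By \eqref{key}, the limit is the same for all solutions. If it is internal, take it as the second solution in \eqref{key}. The uniform choice of $T$ and continuous dependence on $[0,T]$ then give Lyapunov stability. \qed

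\subsection{Proof of Theorem \ref{threshold}}
Let $(\hat p,\hat q,\hat D)$ be the globally attracting equilibrium. We begin with two observations.

First, the set of parameters for which it is internal is open. Indeed, by asymptotic stability and compactness, some time-$t$ map sends a small closed ball around it into the ball of half the radius. For nearby parameters the ball is still mapped into itself, so it contains the corresponding limit.

Second, suppose $\hat p\equiv0$. By \eqref{up}, every solution satisfies
\[
p_t\ge\Delta p+\bigl(\la\alpha-C\la^3\rho^{-1}\|\hat w_B\|-o(1)\bigr)p\qquad\text{as }t\to\infty.
\]
Since $p\to0$, this forces
\begin{equation}\label{test}
\sigma(\la\alpha)\le C\la^3\rho^{-1}\|\hat w_B\|.
\end{equation}
Analogous inequalities hold for the other three alleles. For large $\rho$, these and \eqref{eig} exclude $\hat p\equiv1$ and $\hat q\equiv1$. If $\hat p\equiv\hat q\equiv0$, they give $\sigma(\la\alpha),\sigma(\la\beta)\le0$, so that $\theta_\alpha\equiv\theta_\beta\equiv0$. Thus a limit in $\Y_0$ must be $(0,\theta_\beta,0)$ or $(\theta_\alpha,0,0)$.

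(a) Let $\la>\la_A=\la_B$. For large $\rho$, \eqref{test} contradicts \eqref{eig}; if $\la_A>0$, we use here that $\|\hat w_B\|\le C(\la-\la_A)$ by \eqref{bif}. By symmetry, the limit is internal. For $\la<\la_A$ and large $\rho$, $(0,0,0)$ is linearly stable and is therefore the limit. By openness the limit lies in $\Y_0$ also at $\la=\la_A$.

(b) Fix a small $\delta>0$ and let $\rho$ be large. If $\la\le\la_A-\delta$, then eventually $p_t\le\Delta p+\la(\alpha+C/\rho)w_A$, and one-locus theory gives $\hat p\equiv0$. If $\la\ge\la_A-\delta$, then \eqref{eig} and the analogue of \eqref{test} exclude $\hat q\equiv0$. If $\la\ge\la_A+\delta$, then $\hat p\equiv0$ is excluded too. It remains to consider $|\la-\la_A|\le\delta$, where the limit is either internal or $E_0=(0,\theta_\beta,0)$.

The linearization at $E_0$ is block triangular, and its $q$-block is stable. The other block has the eigenvalue problem
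\begin{align*}
\varsigma u&=\Delta u+\la\alpha u+\la\beta z,\\
\varsigma z&=\Delta z+(W-\rho)z+2\nabla\theta_\beta\cdot\nabla u,\qquad W=\la[\alpha+\beta(1-2\theta_\beta)].
\end{align*}
In the variables $(p_1,p_2)$ this block is cooperative and irreducible, with off-diagonal entries $\rho\theta_\beta$ and $\rho(1-\theta_\beta)$. So it has a real principal eigenvalue $\varsigma_1$. If $\varsigma_1<0$, then $E_0$ is linearly stable and is the limit. If $\varsigma_1>0$, it is not the limit. Otherwise $(p_1,p_2)$ would be a positive solution of a linear cooperative system whose coefficients converge to those of the block, and would grow exponentially.

A number $\varsigma\ge0$ is an eigenvalue of the block if and only if it is an eigenvalue of $H(\la,\rho+\varsigma)$, where
\[
H(\la,\rho)u=\Delta u+\la\alpha u+2\la\beta(\rho-\Delta-W)^{-1}(\nabla\theta_\beta\cdot\nabla u).
\]
As an operator from $H^1$ to $L^2$, the last term and its derivatives in $\la$ and $\rho$ are $O(1/\rho)$. Moreover, $\rho(\rho-\Delta-W)^{-1}\to I$ strongly in $L^2$. By perturbation theory \cite{Kato}, $H(\la,\rho)$ has exactly one eigenvalue $\mu(\la,\rho)$ in a fixed half-plane $\operatorname{Re}>-c$. It is real and satisfies $\partial_\la\mu>0$, $|\partial_\rho\mu|\le\frac12$, and
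\[
\mu(\la,\rho)=(\la-\la_A)\int\alpha\ph^2+\frac{2\la_A\Gamma}\rho+o\bigl(|\la-\la_A|+\rho^{-1}\bigr).
\]
Let $\la_c(\rho)$ be its zero, which has the asserted expansion. The equation $\varsigma=\mu(\la,\rho+\varsigma)$ has a positive root if $\la>\la_c$, and no nonnegative root if $\la<\la_c$. So $\varsigma_1$ has the sign of $\la-\la_c$ in these cases. Openness settles $\la=\la_c$. \qed

\section{Weak migration}
We turn to large $\la$, where the estimates of Section 4 are no longer uniform. The main result of this section is the following.

\begin{theorem}\label{weak}
Suppose (A) and (B). There are $\la_1,K>0$ such that, if $\la\ge\la_1$, $\rho>0$, and
\[
\rho+\la\min_{\bar\Om}(|\alpha|+|\beta|)\ge K\la^{2/3},
\]
then \eqref{sys} has an internal equilibrium that is linearly stable and globally attracting.
\end{theorem}

Together with Theorem \ref{strong}, this gives at once

\begin{corollary}\label{all}
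Suppose (A) and (B). There is $K=K(\Om,\alpha,\beta)$ with the following properties.

\noindent{\rm(a)} A globally attracting equilibrium exists for all $\la>0$ and $\rho\ge K\min\{\la,\la^{2/3}\}$. In particular, $r\ge Ks$ suffices for every $d>0$.

\noindent{\rm(b)} For any fixed $r,s>0$ and all sufficiently small $d$, there is a globally asymptotically stable two-locus cline.

\noindent{\rm(c)} If $\alpha$ and $\beta$ have no common zero, then $\rho\ge K\min\{\la,1\}$ suffices in {\rm(a)}, and every $\rho>0$ suffices when $\la$ is large.
\end{corollary}

A cline in a linear gradient has width of order $\la^{-1/3}$ \cite{Sl73}. We therefore multiply lengths by $\la^{1/3}$ and times by $\la^{2/3}$. This gives \eqref{sys} on $\Om_\la=\la^{1/3}\Om$, with $(\la,\rho,\alpha,\beta)$ replaced by $(1,\varrho,a,b)$, where
\[
\varrho=\la^{-2/3}\rho,\qquad a(x)=\la^{1/3}\alpha(\la^{-1/3}x),\qquad b(x)=\la^{1/3}\beta(\la^{-1/3}x).
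\]
The Lipschitz constants of $a$ and $b$, and the constants in local parabolic estimates on $\Om_\la$, are bounded for $\la\ge1$. The hypothesis of the theorem reads
\[
\Lambda:=\varrho+\min(|a|+|b|)\ge K.
\]
In this section, $C$ and $c$ do not depend on $\la$ or $\varrho$. We write $\langle a\rangle=1+|a|$ and $\theta=\theta_a$. A \emph{limit solution} is a solution defined for all $t\in\R$ that lies in the $\omega$-limit set of a point of $\Y\setminus\Y_0$. Such a set is nonempty and is a union of limit solutions. We shall show that there is only one limit solution.

\subsection{Localization}
\begin{lemma}\label{tails}
For large $\la$ and every $\varrho>0$, each limit solution satisfies
\begin{equation}\label{tail}
|p-\mathbf 1_{\{a>0\}}|\le C\langle a\rangle^{-2},\qquad|\nabla p|\le C\langle a\rangle^{-1},\qquad|D|\le C\langle a\rangle^{-1}\langle b\rangle^{-1},
\end{equation}
and the analogous bounds for $q$. The first bound also holds for $\theta$. If $\Lambda$ is large, then $|aD|+|bD|\le C\Lambda^{-1/2}$.
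\end{lemma}

\begin{proof}
Fix $x$, put $a_0=a(x)$ and $b_0=b(x)$, and relabel so that $a_0,b_0\ge0$. For the first bound we may assume that $a_0$ is large. Consider any solution. If $b_0\le a_0/2$, put $G=p$ and use $|D|\le w_A$. Otherwise take $G$ from Lemma \ref{repro}. In both cases $G>0$ for $t>0$, $1-p\le2(1-G)$, and
\[
G_t-\Delta G\ge mG(1-G)\quad\text{in }\Om_\la\cap B_2(x),\qquad m=a_0/8.
\]
The same is true of $G=\theta$.

We construct a subsolution. On $\partial\Om_\la$ we have $(y-x)\cdot\nu(y)\ge-C\la^{-1/3}|y-x|^2$. Let $\varpi$ be a function with uniformly bounded $C^2$ norm and $\partial_\nu\varpi=1$, obtained by cutting off the distance to the boundary. For a suitable $C$, the function $\psi(y)=|y-x|^2+C\la^{-1/3}\varpi(y)$ satisfies $\partial_\nu\psi\ge0$ on $\partial\Om_\la\cap B_2(x)$. Put $h=(1-\psi)_+^4$. For large $\la$, $h$ is supported in $B_2(x)$, $h(x)\ge\frac12$, and $|\nabla\psi|\ge1$ where $\psi$ is near $1$. Consequently,
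\[
\partial_\nu h\le0,\qquad\Delta h\ge-Ch,\qquad|\nabla h|^2\le Ch^{3/2}.
\]
For $g=Nh/(1+Nh)$ with $N=N(t)>0$, we find $g_t=(N'/N)g(1-g)$ and
\[
\Delta g=\frac{N\Delta h}{(1+Nh)^2}-\frac{2N^2|\nabla h|^2}{(1+Nh)^3}\ge-C(1+\sqrt N)\,g(1-g).
\]
Let $N'=N[m-C(1+\sqrt N)]$, with $N(1)$ so small that $g\le G$ at $t=1$. Then $g\le G$ for $t\ge1$, and $N\to(m/C-1)^2$. Hence $\limsup_{t\to\infty}(1-G(x,t))\le Cm^{-2}$. This proves the first bound.

The third bound follows from $|D|\le\sqrt{w_Aw_B}$. Thus $|p_t-\Delta p|\le C\langle a\rangle^{-1}$, and the local gradient estimate gives the second bound. Finally,
\begin{equation}\label{damp}
\varrho-a(1-2p)-b(1-2q)\ge\varrho+|a|+|b|-C\ge\Lambda/2
\end{equation}
for large $\Lambda$. As $|\nabla p\cdot\nabla q|\le C$, the maximum principle gives $|D|\le C/\Lambda$. Therefore $|bD|\le|b|\sqrt{w_B|D|}\le C\Lambda^{-1/2}$, and similarly for $aD$.
\end{proof}

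\subsection{A uniform spectral gap}
The next proof uses the sliding method \cite{BN}, with the sliding done in the variable $P=\ln(p/(1-p))$.

\begin{lemma}\label{gap}
If $\la$ and $\Lambda$ are large, every limit solution satisfies, at every time,
\[
\int_{\Om_\la}|\nabla u|^2-a(1-2p)u^2\ge c\|u\|_{H^1}^2\qquad\text{for all }u\in H^1(\Om_\la).
\]
The same holds for $(b,q)$.
\end{lemma}

\begin{proof}
Consider any sequence of problems with $\la_k,\Lambda_k\to\infty$, and limit solutions $(p_k,q_k,D_k)$. Fix $R\ge2$ such that $p_k$ and $\theta_k$ are within $\frac14$ of $\mathbf 1_{\{a_k>0\}}$ outside $S_k=\{|a_k|\le R\}$.

Given $(x_k,t_k)\in S_k\times\R$, translate these points to the origin. Along a subsequence, the domains converge to a domain $H$, which is $\R^n$ or a half-space. The functions $a_k,p_k,\theta_k$ converge locally uniformly to $a,p,\theta$. By Lemma \ref{tails}, $p$ and $\theta$ solve $u_t=\Delta u+au(1-u)$ on $H\times\R$ with the Neumann condition, and they satisfy the first bound in \eqref{tail}. By (B), $a$ is unbounded above and below on $H$. So $\theta$ is not constant, and $0<p,\theta<1$ on $\bar H$ by the strong maximum principle and Hopf's lemma. Since the points were arbitrary, $p_k$ and $\theta_k$ are bounded away from $0$ and $1$ on $S_k\times\R$, uniformly for large $k$.

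\smallskip\noindent\emph{Step 1: $\sup|p_k-\theta_k|\to0$.}
Let $\Theta=\ln(\theta/(1-\theta))$ and $\theta^\tau=\Sigma(\Theta+\tau)$. For $\tau\ge0$,
\begin{equation}\label{slide}
-\Delta\theta^\tau-a\theta^\tau(1-\theta^\tau)=2\theta^\tau(1-\theta^\tau)(\theta^\tau-\theta)|\nabla\Theta|^2\ge0,
\end{equation}
both for each $k$ and in the limit. The numbers $\tau_k=\sup_{S_k\times\R}(P_k-\Theta_k)_+$ are bounded. The function $f=p_k-\theta_k^{\tau_k}$ is nonpositive on $S_k$. Where $f>0$, we have $\theta_k\le\theta_k^{\tau_k}<p_k$, and hence $a_k(1-p_k-\theta_k^{\tau_k})\le-1$. There $f_t-\Delta f\le-f+|b_kD_k|$. Thus
\begin{equation}\label{almost}
p_k\le\theta_k^{\tau_k}+C\Lambda_k^{-1/2}\quad\text{on }\Om_{\la_k}\times\R.
\end{equation}
Suppose $\tau_k\to\tau>0$ along a subsequence, and translate to points where the supremum is nearly attained. In the limit, $p\le\theta^\tau$ with equality at the origin. The strong maximum principle and Hopf's lemma give $p\equiv\theta^\tau$ for $t\le0$. Then \eqref{slide} forces $\theta$ to be constant, a contradiction. So $\tau_k\to0$, and \eqref{almost} gives $\sup(p_k-\theta_k)_+\to0$. The lower bound follows by relabeling. By \eqref{tail}, also $\sup|a_k(p_k-\theta_k)|\to0$.

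\smallskip\noindent\emph{Step 2: the gap for $\theta_k$.}
Let $L_k=-\Delta-a_k(1-2\theta_k)$ and $w_k=\theta_k(1-\theta_k)$. Then $L_kw_k=2|\nabla\theta_k|^2$, so the lowest eigenvalue $\mu_k$ of $L_k$ is positive. Suppose $\mu_k\to0$ along a subsequence. Normalize the positive eigenfunction $\phi_k$ by $\max_{S_k}\phi_k/w_k=1$. Where $f=\phi_k-w_k$ is positive, $-\Delta f+f\le\mu_k(f+\frac14)$. Hence $\phi_k\le w_k+\mu_k$ everywhere for large $k$.

Translate to a point of $S_k$ where $\phi_k=w_k$. In the limit, $w-\phi\ge0$ vanishes at the origin, and $L(w-\phi)=2|\nabla\theta|^2\ge0$. Again $\theta$ must be constant, a contradiction. So $\liminf\mu_k>0$.

The two steps give the asserted inequality with $c\|u\|_{L^2}^2$ on the right. Since $a(1-2p)\le C$, the left side is also at least $\|\nabla u\|_{L^2}^2-C\|u\|_{L^2}^2$. A convex combination of the two bounds completes the proof.
\end{proof}

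\subsection{Proof of Theorem \ref{weak}}
Take two limit solutions and denote their difference by $(\delta p,\delta q,\delta D)$. Then
\begin{align*}
(\partial_t-\Delta)\delta p={}&a(1-p-\tilde p)\delta p+b\,\delta D,\\
(\partial_t-\Delta)\delta D={}&-[\varrho-a(1-2p)-b(1-2q)]\delta D\\
&+2\nabla q\cdot\nabla\delta p+2\nabla\tilde p\cdot\nabla\delta q-2(a\,\delta p+b\,\delta q)\tilde D,
\end{align*}
and similarly for $\delta q$. For a small $\epsilon>0$, put $m_A=1+\epsilon|a|$, $m_B=1+\epsilon|b|$, and
\[
u=m_A\delta p,\qquad v=m_B\delta q,\qquad z=m_Am_B\delta D.
\]
The logarithmic gradients of the weights are at most $C\epsilon$. For each weight $m$ we use the identity $-\int m^2f\Delta f=\int|\nabla(mf)|^2-|\nabla m|^2f^2$. Lemma \ref{gap}, averaged over $p$ and $\tilde p$, gives
\[
\tfrac12\tfrac d{dt}\|u\|_{L^2}^2\le-(c-C\epsilon^2)\|u\|_{H^1}^2+\epsilon^{-1}\|u\|_{L^2}\|z\|_{L^2},
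\]
and likewise for $v$. Fix $\epsilon$ so that $C\epsilon^2\le c/2$. By \eqref{tail}, the functions $m_B\nabla q$, $m_A\nabla\tilde p$, $m_Ba\tilde D$, and $m_Ab\tilde D$ are bounded by $C$. With \eqref{damp}, this gives
\[
\tfrac12\tfrac d{dt}\|z\|_{L^2}^2\le-(\Lambda/2-C)\|z\|_{L^2}^2+C(\|u\|_{H^1}+\|v\|_{H^1})\|z\|_{L^2}.
\]
For large $\Lambda$, the energy $\mathcal E=\int(u^2+v^2+z^2)$ therefore satisfies $\mathcal E'\le-c\,\mathcal E$. It is bounded on $\R$, so it vanishes.

Thus there is exactly one limit solution. It equals its time shifts, so it is an equilibrium, and it is globally attracting. By \eqref{tail} it is internal. When both solutions equal this equilibrium, the linear system above is its linearization, and the same energy estimate proves linear stability. \qed

\section{Strong migration}
For $\bar\alpha\bar\beta\ne0$, Theorem 4.6 of \cite{SLB} gives fixation of the gamete with the highest average fitness if $d>d_0(r,s)$. We show that $d_0$ need not depend on $r$, as conjectured in \cite[Remark 4.7]{SLB}.

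\begin{theorem}\label{smallla}
Suppose (A) and $\bar\alpha,\bar\beta>0$. There is $\la_0>0$ such that $(1,1,0)$ is linearly stable and globally attracting for all $\la\le\la_0$ and all $\rho>0$.
\end{theorem}

\begin{proof}
By \cite[Theorem 4.4 and Remark 4.5]{SLB}, $(1,1,0)$ is linearly stable for all $\la$ below a positive bound that is independent of $\rho$. Theorem \ref{strong}, with $M=1$, therefore covers $\rho\ge K\la$.

Let $\rho<K\la$, and take $a_0=\bar\alpha$, $b_0=\bar\beta$ in Lemma \ref{repro}. By \eqref{VA} and \eqref{gam}, Lemma \ref{harnack} applies with $V=V_A$ and with $f$ equal to $V_A$, $p_1$, or $(\rho/\la)p$. Its constants are independent of $\rho$. Since also $|\nabla p|+|\nabla q|\le C\la$ eventually, the functions $(1-p)V_A$, $p_1(1-q)$, and $(\rho/\la)D$ eventually have spatial oscillation at most $C\la\bar V_A$. Averaging \eqref{VA} gives
\[
\bar V_A'\ge\la[\bar\alpha(1-\bar p)-C\la]\bar V_A,
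\]
and similarly for $\bar V_B$. As in Lemma \ref{repro}, $g=(\bar V_A\bar V_B)^{1/2}$ satisfies $g'\ge\la g[c(1-g)-C\la]$ and $2-\bar p-\bar q\le2(1-g)$. So $S=2-p-q$ is eventually at most $C\la$.

Now apply Lemma \ref{harnack} with $V=S$ and with $f$ equal to $1-p$, $1-q$, or $p_4$. The oscillations of $w_A$, $w_B$, and $D=p_4-(1-p)(1-q)$ are eventually at most $C\la\bar S$, and $D\ge-S^2$. Hence
\[
\bar S'=-\la\,\overline{\alpha w_A+\beta w_B+(\alpha+\beta)D}\le-\la(c-C\la)\bar S.
\]
For small $\la$, $\bar S\to0$, and so $\|S\|\to0$ by Lemma \ref{harnack}.
\end{proof}

\section{Failure of global convergence}
The following theorem shows that Corollary \ref{all} is sharp in two respects.

\begin{theorem}\label{counter}
Let $\Om$ be a bounded interval.

\noindent{\rm(a)} There are $\alpha,\beta$ satisfying (A) and (B), a constant $c>0$, and a sequence $\la_k\to\infty$ such that no globally attracting equilibrium exists for $(\la,\rho)=(\la_k,c\la_k^{2/3})$.

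\noindent{\rm(b)} For each $\gamma\in(0,\frac13)$ there are $\alpha,\beta\in C^\gamma(\bar\Om)$ satisfying (A) with the following property. For every $r,s>0$ there is a sequence $d_k\to0$ along which no globally attracting equilibrium exists.
\end{theorem}

Part (b) disproves the conjecture on weak migration in the generality of (A). It also shows that, under (A) alone, no ratio $r/s$ is large enough for all $d$. Both parts rest on a patch in which $A_1$ and $B_1$ can each persist at low frequency but exclude one another.

\subsection{Construction of the patch}
Fix smooth functions $g,j,e_0$ as follows. The function $g>0$ is $1$-periodic, equals $1$ near the integers, and has
\[
J:=\int_0^1\frac{g'g''}g=\frac12\int_0^1\frac{g'^3}{g^2}>0;
\]
it suffices that $g$ rise steeply and fall slowly. The function $j\ge0$ has compact support in $(0,3)$, and $j(y)=y$ on $[1,2]$. The function $e_0>0$ equals $1$ for $y\le0$ and $e^{-y}$ for $y\ge1$.

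For a large integer $L$, put $\tau=L^{-2/3}$ and
\[
\ph(x)=\begin{cases}\tau g(-x),&-2L\le x\le-L,\\ \tau e_0(|x|-4L)+j(x/L),&\text{otherwise}.\end{cases}
\]
Let $\psi(x)=\ph(-x)$, $a=-\ph''/\ph$, and $b=-\psi''/\psi$. Then $a,b,a',b'$ are bounded independently of $L$, and $a=b=-1$ for $|x|\ge4L+1$. For large $\rho$, define on $\R$
\[
f=2\ph'\psi',\qquad\delta=(\rho-\partial_x^2-a-b)^{-1}f,
\]
and
\[
c_*=\int a\ph^3=2\int\ph\ph'^2,\qquad E=-\frac1{c_*}\int b\ph\delta.
\]
We have $\|\ph\|_{L^2}^2\asymp\|\ph\|_{H^1}^2\asymp L$ and $c_*\asymp L^{-1}$.

\begin{lemma}\label{patch}
There are $\rho_0,c_1>0$ such that $4\le E\le L$ if $L$ is large and $\rho_0\le\rho\le c_1L^{1/3}$. Moreover, $\int u'^2-au^2\ge cL^{-4}\int u^2$ for all $u\in H^1(\R)$ orthogonal to $\ph$.
\end{lemma}

\begin{proof}
The function $f$ vanishes except on $L\le|x|\le2L$ and on $|x|\ge4L$. On the first set, $f$ and its first two derivatives are $O(\tau/L)$. On the second they are $O(\tau^2e^{8L-2|x|})$. So $\|f\|_{H^2}\le C\tau L^{-1/2}$, and $\|\delta-f/\rho\|_{L^2}\le C\tau L^{-1/2}\rho^{-2}$. Also $\|b\ph\|_{L^2}\le CL^{1/2}$. Since $b=0$ on $[-2L,-L]$,
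\[
-\int b\ph f=\frac{2\tau}L\int_L^{2L}\Bigl(\tau+\frac xL\Bigr)\frac{g'g''}g\,dx+O(\tau^3)=(3J+o(1))\tau.
\]
Hence $c_*E=\tau\rho^{-1}(3J+o(1)+O(1/\rho))$, that is, $E\asymp L^{1/3}/\rho$ for $\rho\ge\rho_0$.

Let $\omega(x)=\min\{1,e^{4L-|x|}\}$, so that $c\tau\omega\le\ph\le C\omega$. For $x\ge0$ we have $\int_x^\infty\omega^2\le5L\omega(x)^2$. Integration by parts gives Hardy's inequality $\int\omega^2(h-h(0))^2\le CL^2\int\omega^2h'^2$. For $u=\ph h$ orthogonal to $\ph$, it follows that
\[
\int u'^2-au^2=\int\ph^2h'^2\ge c\tau^2L^{-2}\int\ph^2(h-h(0))^2\ge c\tau^2L^{-2}\int u^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{trap}
There are $m$ and $L_0$ with the following property. Let $L\ge L_0$, $\rho_0\le\rho\le c_1L^{1/3}$, and $L^{-m}\le\mu\le2L^{-m}$. Suppose that $\la=1$, that the interval $\Om$ contains $[-7L,7L]$, and that $\alpha=a+\mu$, $\beta=b+\mu$ on $[-7L,7L]$. Then, whatever $\alpha$ and $\beta$ are elsewhere, \eqref{sys} has no globally attracting equilibrium.
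\end{proposition}

\begin{proof}
We write $O^*(\mu^k)$ for a quantity bounded by $CL^N\mu^k$ when $L\ge L_0(m)$, where $C$ and $N$ do not depend on $m$, $L$, $\rho$, or $t$. At the end, $m$ is chosen large compared with the finitely many exponents $N$ that occur. Put $X_0=\mu\|\ph\|_{L^2}^2/c_*\asymp\mu L^2$. Take initial data in $\Y\setminus\Y_0$ equal to $(X_0\ph,\mu^3\psi,0)$ on $[-7L,7L]$.

\smallskip\noindent\emph{Step 1: isolating the patch.}
On $5L\le|x|\le7L$ we have $\alpha=\beta=-(1-\mu)$. After relabeling both loci, Lemma \ref{repro} provides $G$ with $G_t-G_{xx}\ge\frac14G(1-G)$ there, and $\frac12(p+q)\le1-G\le p+q$. Put
\[
y=\frac{\cosh((|x|-6L)/5)}{\cosh(L/5)},\qquad g_0=(1-y)^2.
\]
Then $g_0''=\frac2{25}(2y^2-y-\cosh^{-2}(L/5))$. For large $L$ this is positive if $y\ge\frac23$. It is always at least $-\frac2{25}y(1-y)$, while $g_0(1-g_0)\ge\frac49y(1-y)$ for $y\le\frac23$. So $g_0''+\frac14g_0(1-g_0)\ge0$.

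The subsolution $g_0$ vanishes at $|x|=5L$ and $|x|=7L$, and it lies below $G$ initially. Hence $G\ge g_0$ for all time, and $p+q\le Ce^{-L/5}$ for $\bigl||x|-6L\bigr|\le2$. By local estimates for \eqref{gam}, $p,q,D$ and their first $x$-derivatives are $O^*(\mu^3)$ on $6L\le|x|\le6L+1$.

Multiply $p,q,D$ by a cutoff that equals $1$ for $|x|\le6L$ and $0$ for $|x|\ge6L+1$, and keep the same names. The new functions solve \eqref{sys} on $\R$ with coefficients $a+\mu$ and $b+\mu$, up to errors that are $O^*(\mu^3)$ in $L^2$.

\smallskip\noindent\emph{Step 2: reduction to two equations.}
Write
\[
p=X\ph+u,\qquad q=Y\psi+v,\qquad D=XY\delta+z,
\]
where $u\perp\ph$ and $v\perp\psi$ in $L^2(\R)$. Then $X,Y\ge0$. Initially, $X-X_0$, $Y$, and the $H^1$ norms of $u,v,z$ are $O^*(\mu^3)$. Consider the maximal time interval on which
\begin{equation}\label{boot}
\|p\|_{H^1}+\|q\|_{H^1}\le L^3\mu.
\end{equation}
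Increasing $\rho_0$, we may assume that the coefficient of $D$ in its equation, and also $a+b-\rho$, are at most $-1$. The corresponding evolution operators are dominated by $e^{-t}e^{t\partial_x^2}$, whose norm from $L^1+L^2$ to $L^2$ is integrable in $t$. It follows that $\|D\|_{L^2}=O^*(\mu^2)$. Consequently,
\begin{equation}\label{peq}
p_t-p_{xx}-ap=\mu p-(a+\mu)p^2+(b+\mu)D+O^*(\mu^3)
\end{equation}
is $O^*(\mu^2)$ in $L^2$. Projecting onto $\ph$ gives $X'=O^*(\mu^2)$. The spectral gap in Lemma \ref{patch} and parabolic smoothing give $\|u\|_{H^1}=O^*(\mu^2)$. The same holds for $Y'$ and $v$. Next,
\begin{align*}
z_t-z_{xx}+(\rho-a-b)z={}&-(XY)'\delta+2(p_xq_x-XY\ph'\psi')\\
&+2[\mu-(a+\mu)p-(b+\mu)q]D+O^*(\mu^3),
\end{align*}
and the right side is $O^*(\mu^3)$ in $L^1+L^2$. So $\|z\|_{L^2}=O^*(\mu^3)$. Project \eqref{peq} onto $\ph$ once more, and use the reflection symmetry for $q$. For $\xi=X/X_0$ and $\upsilon=Y/X_0$ we obtain
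\[
\xi'=\mu[\xi(1-\xi-E\upsilon)+O^*(\mu)],\qquad\upsilon'=\mu[\upsilon(1-\upsilon-E\xi)+O^*(\mu)].
\]

\smallskip\noindent\emph{Step 3: trapping.}
Consider the rectangle $\frac12\le\xi\le2$, $0\le\upsilon\le1/(4E)$, which contains the initial point. On the sides $\xi=\frac12$, $\xi=2$, and $\upsilon=1/(4E)$, the inward component of the leading terms in brackets is at least $1/(4E)\ge1/(4L)$. For large $m$ this exceeds the errors, so $(\xi,\upsilon)$ stays in the rectangle. There the left side of \eqref{boot} is at most $CL^{5/2}\mu+O^*(\mu^2)\le\frac12L^3\mu$. Hence \eqref{boot} holds for all time, and $X\ge X_0/2$ for all time.

By symmetry, a solution with initial data $(\mu^3\ph,X_0\psi,0)$ on the patch has $X\le X_0/16$ for all time. The two solutions cannot have the same limit.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}
By scaling, the length of $\Om$ is immaterial.

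(a) Fix a large $L$. By Sard's theorem, choose $\mu\in[L^{-m},2L^{-m}]$ so that all zeros of $a+\mu$, and hence of $b+\mu$, are simple. Put $\alpha(x)=a(x-8L)+\mu$ on $[L,15L]$. Extend $\alpha$ smoothly to $(0,\infty)$ so that it is negative on $[15L,16L]$ and satisfies $\alpha(16x)=16\alpha(x)$. Define $\beta$ from $b$ in the same way, and take $\Om=(0,16L)$.

Both functions are Lipschitz and change sign. We check (B) for $\alpha$. If $\ell\ge x$, then $B_\ell(x)\supset(0,\ell)$, where $\alpha$ takes values $\ge c\ell$ and $\le-c\ell$. Let $\ell<x$ and $|\alpha(x)|\le c_0\ell$. By self-similarity and simplicity of the zeros, $|\alpha|$ is at least a constant times the distance to the zero set. So, for small $c_0$, there is a zero $x_0$ within $\ell/2$ of $x$. For the same reasons, $\alpha(x_0\pm c\ell)$ have opposite signs and modulus at least $c'\ell$. This proves (B).

For $\la=16^{3k}$ and $\rho=\rho_016^{2k}$, multiply lengths by $16^k$ and times by $16^{2k}$. The result is the system with $\la=1$, $\rho=\rho_0$, and the same $\alpha,\beta$ on a longer interval. Proposition \ref{trap} applies.

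(b) Let $\Om=(0,1)$ and fix $\kappa\in(\gamma,\frac13)$. Put $L_k=2^k$, $\mu_k=L_k^{-m}$, and $\ell_k=L_k^{-\kappa/\gamma}$. Since $\sum L_k\ell_k<\infty$, we can choose disjoint intervals $I_k\subset\Om$, for all large $k$, with centers $x_k$ and lengths $16L_k\ell_k$. Let $a_k$ be the function $a$ for $L=L_k$. Let $\chi_k$ be a $1$-Lipschitz cutoff that equals $1$ on $[-7L_k,7L_k]$ and vanishes at $\pm8L_k$. Define
\[
\alpha(x)=L_k^{-\kappa}\,[\chi_k(a_k+\mu_k)]\Bigl(\frac{x-x_k}{\ell_k}\Bigr)\quad\text{on }I_k,
\]
and $\alpha=0$ elsewhere. Define $\beta$ likewise. Each piece has $C^\gamma$ seminorm at most $CL_k^{-\kappa}\ell_k^{-\gamma}=C$ and vanishes at the ends of $I_k$. So (A) holds.

Given $r,s>0$, let $d_k=sL_k^{-\kappa}\ell_k^2$, and measure lengths in units of $\ell_k$. The rescaled system has $\la=1$, the coefficients of Proposition \ref{trap} on the patch, and $\rho=(r/s)L_k^\kappa$. This value lies in $[\rho_0,c_1L_k^{1/3}]$ for large $k$. \qed

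\subsection{A cline and a boundary equilibrium can both be stable}
Our last result proves the bistability conjectured in \cite[Section 8]{SLB}. It holds in every habitat. For the continent-island model, the phenomenon was established in \cite{BA}.

\begin{proposition}\label{bistable}
For every $\Om$ there are $\la,\rho>0$ and $\alpha=\beta$ satisfying (A) such that $(0,0,0)$ and an internal equilibrium are both linearly stable.
\end{proposition}

\begin{proof}
Take a smooth $g\not\equiv0$ with $\bar g=0$, and let $-\Delta\chi=g$, $\bar\chi=0$. Scale $g$ so that $\overline{g\chi}=1$. Put $\alpha=\beta=g-c\la$ and $\rho=r_0\la^2$, with constants $c,r_0$ chosen below. For $U=(p_1,\dots,p_4)$ in the hyperplane $\sum p_i=1$, \eqref{gam} reads
\[
U_t=\Delta U+\la gF(U)+\la^2R(U),\qquad R=-cF-r_0D\eta,
\]
where $F_i=p_i(n_i-p-q)$ and $n=(2,1,1,0)$. Let $\Phi=F'F+R$.

We claim that a linearly stable zero $u_0$ of $\Phi$ gives rise to a linearly stable equilibrium near $u_0$ for small $\la$. Seek $U=u+\la v$ with $u$ constant and $\bar v=0$. Divide the mean-free part of the stationary equation by $\la$, and its mean by $\la^2$. Since $\bar g=0$, the resulting system is smooth at $\la=0$, where it reduces to $v=\chi F(u)$ and $\Phi(u)=0$. The implicit function theorem gives an equilibrium $u_\la+\la\chi F(u_0)+o(\la)$, with $u_\la\to u_0$. Its linearization is
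\[
\Delta+\la gF'(u_\la)+\la^2[g\chi F''(u_0)F(u_0)+R'(u_0)]+o(\la^2).
\]
Apart from three eigenvalues near $0$, the spectrum stays in a fixed left half-plane. By second-order perturbation theory \cite{Kato}, these three are the eigenvalues of
\[
\la^2[F''F+F'^2+R'](u_0)+o(\la^2)=\la^2\Phi'(u_0)+o(\la^2).
\]
This proves the claim.

In the coordinates $(p,q,D)$, with $y=1-p-q$, the flow of $\Phi$ is
\begin{align*}
\dot p&=(1-2p-c)(w_A+D)+2yD,\qquad\dot q=(1-2q-c)(w_B+D)+2yD,\\
\dot D&=2w_Aw_B-2D^2+(4y^2-2cy-r_0)D.
\end{align*}
For $c=1$ and $r_0=\frac{384}{175}$, the point $(\frac1{10},\frac1{10},\frac9{700})$ is a zero with all $p_i>0$. Its eigenvalue in the direction $(1,-1,0)$ is $-\frac{64}{175}$. On the plane $p=q$ its Jacobian is
\[
\begin{pmatrix}-73/175&7/5\\153/875&-9/7\end{pmatrix},
\]
which has negative trace and positive determinant. This stable zero persists for $c$ slightly greater than $1$. The zero $(0,0,0)$ then has the negative eigenvalues $1-c$, $1-c$, and $4-2c-r_0$. It is itself an equilibrium of \eqref{sys}, so the claim applies to both points.
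\end{proof}

\section{Discussion}
In the original parameters, Corollary \ref{all} gives global convergence in a nondegenerate environment whenever $r\ge K\min\{s,s^{2/3}d^{1/3}\}$. The second quantity is the rate at which a cline of width $(d/s)^{1/3}$ relaxes. Under weak migration, recombination thus has to be fast compared with this rate only, and it may be much slower than selection.

More can be said if $\alpha$ and $\beta$ also have nonzero averages and no common zero, which is the generic situation in one dimension. Then Corollary \ref{all}(c) and Theorem \ref{smallla} confine any failure of global convergence to a bounded rectangle of parameters $(\la,\rho)$, on which $\la$ is bounded away from zero. Proposition \ref{bistable} shows that failures do occur at intermediate parameters in some environments. We have not classified the dynamics there.

Three further questions remain open. The example in Theorem \ref{counter}(a) has infinitely many sign changes, and we do not know whether the exponent $2/3$ is still needed for $C^1$ coefficients with regular zero sets. The example in Theorem \ref{counter}(b) has H\"older exponent below $1/3$, and the conjecture on weak migration might hold for all smooth coefficients, with or without (B). Finally, for $\la_A>\la_B$ and $\Gamma=0$, Theorem \ref{threshold} gives global convergence at $\la=\la_A$, but a further term of $\la_c(\rho)$ is needed to decide whether the limit is internal.

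\end{document}
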